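# A short proof that the scheme of tori of a Cartan type Lie algebra is irreducible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bois, Farnsteiner and Shu proved that a restricted Lie algebra of Cartan type in characteristic $p\ge 3$ has an irreducible scheme of tori and toral stabilizer $\mathrm{GL}_m(\mathbb F_p)$, where $m$ is the maximal dimension of a torus. We give a short, self-contained proof. It treats the four families in the same way, because each of them, including the contact family, contains the Witt algebra $W(m)$. We also give a direct proof of their Chevalley restriction theorem.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge3$, and let $\mathfrak g$ be a finite-dimensional restricted Lie algebra over $k$. We write $\xi^p,\xi^{p^2},\dots$ for the iterates of the $p$-map.

A *torus* is an abelian restricted subalgebra on which the $p$-map is bijective. It has a *toral basis*, that is, a basis with $t_i^p=t_i$, and hence acts diagonalizably on restricted modules [SF, Ch. 2]. Two toral bases differ by a matrix over $\mathbb F_p$.

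Let $m=\mu(\mathfrak g)$ be the maximal dimension of a torus, and put $\Gamma=\mathrm{GL}_m(\mathbb F_p)$. The scheme $\mathcal T_{\mathfrak g}$ of embeddings of an $m$-dimensional torus into $\mathfrak g$ is a locally closed subscheme of $\mathfrak g^m$. Its variety of $k$-points is

$$T=\{t=(t_1,\dots,t_m)\in\mathfrak g^m:\ [t_i,t_j]=0,\ t_i^p=t_i,\ \text{the } t_i\text{ are linearly independent}\}.$$

Being of finite type, $\mathcal T_{\mathfrak g}$ is irreducible if and only if $T$ is. We regard $t$ as a row, so $\Gamma$ acts on $T$ by $t\mapsto t\gamma$. The *toral stabilizer* $S(\mathfrak g)$ is the stabilizer in $\Gamma$ of an irreducible component of $T$ [Fa].

The main theorem of Bois, Farnsteiner and Shu is the following.

**Theorem A** ([BFS]). *If $\mathfrak g$ is a restricted Lie algebra of Cartan type $W$, $S$, $H$ or $K$, then $\mathcal T_{\mathfrak g}$ is irreducible and $S(\mathfrak g)\cong\mathrm{GL}_{\mu(\mathfrak g)}(\mathbb F_p)$.*

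The second assertion follows at once from the first.

For their principal application, let $G=\mathrm{Aut}_p(\mathfrak g)^\circ$ and let $\overline{\mathfrak g_{ss}}$ be the closure of the set of semisimple elements. An $m$-dimensional torus is *generic* if its $G$-orbit is dense in the set of all $m$-dimensional tori, viewed inside the Grassmannian.

**Theorem B** ([BFS]). *Let $\mathfrak g$ be of type $W$, $S$ or $H$. Generic tori exist, and for each generic torus $\mathfrak t$, restriction is an isomorphism $k[\overline{\mathfrak g_{ss}}]^G\to k[\mathfrak t]^\Gamma$. In particular, $k[\overline{\mathfrak g_{ss}}]^G$ is a polynomial ring in $\mu(\mathfrak g)$ variables.*

### Previous work

Premet [P2] proved the restriction theorem for $W(n)$ and computed the normalizer of its generic torus. The proof of Theorem A in [BFS] rests on the theory of schemes of tori [FV, Fa] and proceeds as follows.

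- Type $W$ is deduced from Premet's computation through a theory of generic tori. This uses Demushkin's classification of tori [D1, D2], as corrected in [St], and the structure of the automorphism groups.
- Types $S$ and $H$ are reduced to type $W$ by embeddings $W(\mu(\mathfrak g))\hookrightarrow\mathfrak g$.
- Type $K$ has a separate and longer argument. It needs the behaviour of $S(\mathfrak g)$ under ideals and direct sums, the toral stabilizer of the Poisson algebra, the identification of a centralizer with that algebra, two auxiliary solvable subalgebras, and the generation of $\mathrm{SL}_m(\mathbb F_p)$ by transvections.

Later papers such as [C1, C2, CO] quote the theorem, and I know of no other proof of it. The proof of Theorem B in [BFS] treats the three types separately. It uses a lemma of Skryabin [Sk] for $H$ and a result of Bois for $S$.

### What is new

The theorems are those of [BFS]. The contribution here is the proofs.

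1. **The contact case needs no separate argument.** There are restricted embeddings $W(m)\hookrightarrow\tilde K(2m-1)\hookrightarrow\tilde H(2m)$, in the notation of §3. They are the characteristic $p$ forms of Lie's prolongation of point transformations and of symplectization, both classical in contact geometry (see [Ar, Appendix 4] for background). What is new is their use for this theorem.
2. **The structure theory of $\mathcal T_{\mathfrak g}$ is replaced by one explicit covering** of an open subset of $\mathfrak g$ (§2).
3. **No classification of tori or automorphisms is used.** Even the value of $\mu(\mathfrak g)$ is proved here, from the fact that an exact form invariant under a torus vanishes on that torus (§4). The same fact replaces the results of Skryabin and Bois in Theorem B (§5).

Sections 2–4 are the complete proof of Theorem A, and they use only textbook facts. Section 5 uses Dickson's theorem in addition.

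## 2. A criterion for irreducibility

In this section $\mathfrak g$ is any finite-dimensional restricted Lie algebra and $m=\mu(\mathfrak g)\ge1$. The next statement also follows from [FV] and [Fa, Theorem 4.1], but we prove it directly. The use of high $p$-th powers of a general element goes back to Premet [P1].

**Proposition 1.** *If some connected subset $\Sigma\subseteq T$ contains a $\Gamma$-orbit, then $T$ is irreducible.*

*Proof.* **Step 1: the torus attached to an element.** Let $N=\dim\mathfrak g$. For $\xi\in\mathfrak g$, let $V_i$ be the span of the $\xi^{p^j}$ with $j\ge i$. The space $V_0$ is abelian, so the $p$-map is semilinear on it and maps $V_i$ onto $V_{i+1}$. The decreasing chain $(V_i)$ is therefore constant from $i=N$ on, and $\tau(\xi):=V_N$ is a torus. Put

$$b(\xi)=(\xi^{p^N},\dots,\xi^{p^{N+m-1}}),\qquad U=\{\xi\in\mathfrak g:\ b(\xi)\text{ is linearly independent}\}.$$

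The $p$-map is polynomial, so $U$ is open. For $\xi\in U$, the row $b(\xi)$ is a basis of $\tau(\xi)$, because $\dim\tau(\xi)\le m$. Applying the $p$-map to its entries gives another basis:

$$b(\xi)^p=b(\xi)C(\xi).$$

By Cramer's rule, $C:U\to\mathrm{GL}_m(k)$ is a morphism.

**Step 2: a covering of $U$.** Let $F$ raise the entries of a matrix to the $p$-th power. The basis $b(\xi)g$ is toral exactly when $C(\xi)F(g)=g$. Define

$$Y=\{(\xi,g)\in U\times\mathrm{GL}_m(k):\ C(\xi)F(g)=g\},\qquad \pi:Y\to T,\quad \pi(\xi,g)=b(\xi)g.$$

The projection $Y\to U$ is the pullback along $C$ of the Lang map $g\mapsto gF(g)^{-1}$. So it is finite and étale, and its fibres have the form $\{\xi\}\times g\Gamma$.

This can also be read off from the equations. The Jacobian of $g-CF(g)$ with respect to $g$ is the identity, which gives étaleness. The equations express each $g_{ij}^p$ linearly in the entries of $g$ and imply $(\det g)^{-1}=\det C\,(\det g)^{p-2}$, which gives finiteness.

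A finite étale map is open and closed, and $U$ is open in an affine space. Hence $Y$ is smooth and every connected component of $Y$ maps onto $U$.

**Step 3: $Y$ is connected and maps onto $T$.** For a column $a\in k^m$, put $M(a)=(a_i^{p^{N+j-1}})_{1\le i,j\le m}$. The $m!$ monomials of $\det M(a)$ are distinct, so $R=\{a:\det M(a)\ne0\}$ is a nonempty open subset of $k^m$.

For $t\in T$, the element $ta=\sum a_it_i$ satisfies $b(ta)=tM(a)$. We therefore have a morphism

$$\sigma:T\times R\to Y,\qquad\sigma(t,a)=(ta,M(a)^{-1}),$$

with $\pi\sigma(t,a)=t$. In particular, $U$ is nonempty and $\pi$ is surjective. For $\gamma\in\Gamma$ we have $M(\gamma^{-1}a)=\gamma^{-1}M(a)$, so

$$\sigma(t\gamma,\gamma^{-1}a)=(ta,M(a)^{-1}\gamma).$$

Thus the connected set $\sigma(\Sigma\times R)$ contains a whole fibre of $Y\to U$. Every component of $Y$ meets that fibre, so $Y$ is connected. Being smooth, $Y$ is irreducible, and so is $T=\pi(Y)$. ∎

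Let $A=k[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$ and $W(m)=\mathrm{Der}\,A$. Put

$$u_i=1+x_i,\qquad d_i=u_i\partial_i .$$

Since $u_i^p=1$, the algebra $A$ is the group algebra of $\mathbb F_p^m$. It has the basis $u^\lambda=\prod u_i^{\lambda_i}$, indexed by rows $\lambda\in\mathbb F_p^m$, and $d_i(u^\lambda)=\lambda_iu^\lambda$. So $(d_1,\dots,d_m)$ is a toral basis of a torus in $W(m)$.

**Corollary 2.** *If $\mu(\mathfrak g)=m$ and $\mathfrak g$ contains $W(m)$ as a restricted subalgebra, then $T$ is irreducible.*

*Proof.* An automorphism of $A$ is given by any $m$ elements of the maximal ideal with independent linear parts. So $\mathrm{Aut}\,A$ is open in an affine space, and

$$\Sigma=\{(\varphi^{-1}d_1\varphi,\dots,\varphi^{-1}d_m\varphi):\ \varphi\in\mathrm{Aut}\,A\}\subseteq T$$

is connected. As in [P2], each $\gamma\in\Gamma$ gives an automorphism $\varphi:u^\lambda\mapsto u^{\lambda\gamma}$. It satisfies $\varphi^{-1}d_j\varphi=\sum_id_i\gamma_{ij}$, since both sides multiply $u^\lambda$ by $(\lambda\gamma)_j$. Hence $\Sigma$ contains the $\Gamma$-orbit of $(d_1,\dots,d_m)$, and Proposition 1 applies. ∎

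## 3. Every Cartan type algebra contains $W(m)$

Let $B$ be a truncated polynomial algebra in $n$ variables, each with $p$-th power zero. Derivations act on the differential forms of $B$ by the Lie derivative $L_D$. This is a restricted representation commuting with $d$, and Cartan's formulas hold:

$$L_D=d\iota_D+\iota_Dd,\qquad [L_D,\iota_E]=\iota_{[D,E]}.$$

We index the four families by an integer $m$, which will turn out to be $\mu(\mathfrak g)$. Each row of the table defines a restricted subalgebra $\tilde{\mathfrak g}\subseteq\mathrm{Der}\,B$.

| $\tilde{\mathfrak g}$ | variables of $B$ | form $\theta$ | condition on $D$ |
|---|---|---|---|
| $W(m)$ | $x_1,\dots,x_m$ | none | none |
| $\tilde S(m+1)$ | $x_1,\dots,x_m,y$ | $\theta_S=y\,dx_1\wedge\dots\wedge dx_m$ | $L_D\,d\theta_S=0$ |
| $\tilde H(2m)$ | $x_1,\dots,x_m,y_1,\dots,y_m$ | $\theta_H=\sum_{i\le m}y_i\,dx_i$ | $L_D\,d\theta_H=0$ |
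| $\tilde K(2m-1)$ | $x_1,\dots,x_m,y_1,\dots,y_{m-1}$ | $\theta_K=dx_m+\sum_{i<m}y_i\,dx_i$ | $L_D\theta_K\in B\theta_K$ |

The restricted Lie algebra of Cartan type is the second derived algebra $\mathfrak g=\tilde{\mathfrak g}^{(2)}$, a restricted subalgebra of $\mathrm{Der}\,B$ [SF, Ch. 4].

These are the definitions used in [BFS]. Up to sign, $d\theta_S$ and $d\theta_H$ are the usual volume and Hamiltonian forms. The usual contact form $dz+\sum_{i<m}(w_i\,dx_i-x_i\,dw_i)$ becomes $\theta_K$ in the coordinates $y_i=2w_i$ and $x_m=z-\sum_{i<m}x_iw_i$.

**Lemma 3.** *There are embeddings of restricted Lie algebras*

$$W(m)\hookrightarrow\tilde S(m+1),\qquad W(m)\hookrightarrow\tilde K(2m-1)\hookrightarrow\tilde H(2m).$$

*In every type, the image of $W(m)$ lies in $\mathfrak g$.*

*Proof.* We use the following observation three times. Suppose that each member of a restricted Lie algebra of derivations has exactly one extension in a given restricted Lie algebra of derivations of a larger ring. Then extension is a restricted embedding. Indeed, linear combinations, brackets and $p$-th powers of extensions extend the corresponding linear combinations, brackets and $p$-th powers.

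In each case below, the values of an extension $E$ on the new variables can be prescribed freely.

*From $W$ to $\tilde S$.* If $E$ extends $D=\sum f_i\partial_i\in W(m)$, then

$$L_E\theta_S=\Big(E(y)+y\sum_i\partial_if_i\Big)\,dx_1\wedge\dots\wedge dx_m .$$

So exactly one extension annihilates $\theta_S$, and it also annihilates $d\theta_S$. This is the embedding used in [BFS].

*From $W$ to $\tilde K$.* Set $y_m=1$, so that $\theta_K=\sum_{j\le m}y_j\,dx_j$. If $E$ extends $D=\sum f_i\partial_i$, then

$$L_E\theta_K=\sum_{j\le m}\Big(E(y_j)+\sum_{i\le m}y_i\,\partial_jf_i\Big)dx_j .$$

This equals $c\,\theta_K$ if and only if

$$c=\sum_{i\le m}y_i\,\partial_mf_i\qquad\text{and}\qquad E(y_j)=cy_j-\sum_{i\le m}y_i\,\partial_jf_i\quad(j<m).$$

So $D$ has exactly one extension in $\tilde K(2m-1)$.

*From $\tilde K$ to $\tilde H$.* Let $B$ be the algebra of type $K$ and put $B'=B[v]/(v^p-1)$. If $L_D\theta_K=c\,\theta_K$ and $E$ extends $D$ to $B'$, then

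$$L_E(v\theta_K)=(E(v)+cv)\,\theta_K.$$

So exactly one extension annihilates $v\theta_K$, and it also annihilates $d(v\theta_K)$. Now $B'$ is the truncated polynomial algebra in $x_1,\dots,x_m,\ vy_1,\dots,vy_{m-1},\ v-1$. In these coordinates $d(v\theta_K)=d\theta_H$.

Finally, the $u^\lambda d_i$ form a basis of $W(m)$, and

$$[d_j,u^\lambda d_i]=\lambda_ju^\lambda d_i,\qquad[u_i^{-1}d_i,u_id_i]=2d_i .$$

So $W(m)$ is perfect, and its image lies in every derived algebra of $\tilde{\mathfrak g}$. ∎

## 4. The dimension of a torus, and the proof of Theorem A

**Lemma 4.** *Let $\mathfrak t$ be a space of commuting derivations of a commutative $k$-algebra, acting diagonalizably on its differential forms. If a $q$-form $\eta$ is exact and $\mathfrak t$-invariant, then $\eta(t_1,\dots,t_q)=0$ for all $t_1,\dots,t_q\in\mathfrak t$.*

*Proof.* Write $\eta=d\beta$. Since $d$ preserves weights, we may replace $\beta$ by its component of weight zero. For $s\in\mathfrak t$, the contraction $\iota_s$ preserves invariant forms, and on them $\iota_sd=-d\iota_s$. Hence

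$$\iota_{t_q}\cdots\iota_{t_1}d\beta=\pm\, d\,\iota_{t_q}\cdots\iota_{t_1}\beta=0,$$

because $\beta$ has degree $q-1$. ∎

The following bounds are known from the classification of tori [D1, D2, St]. Here is a direct proof.

**Lemma 5.** *In every type, each torus $\mathfrak t\subseteq\tilde{\mathfrak g}$ has dimension at most $m$.*

*Proof.* By Lemma 3, type $K$ follows from type $H$. Consider the other types.

Weight vectors span $B$. So we can choose weight vectors $z_1,\dots,z_n$, of weights $\lambda_1,\dots,\lambda_n\in\mathfrak t^*$, with independent linear parts. They generate $B$, and the $dz_i$ form a basis of the module of 1-forms.

Let $s\in\mathfrak t$ act on the polynomial ring $P=k[Z_1,\dots,Z_n]$ by

$$\hat s=\sum_i\lambda_i(s)\,Z_i\frac{\partial}{\partial Z_i}.$$

This action is diagonal on forms, and the surjection $P\to B$, $Z_i\mapsto z_i$, is equivariant.

Let $Q$ be the fraction field of $P$. The $Z_i\,\partial/\partial Z_i$ form a $Q$-basis of $\mathrm{Der}_kQ$, and $s$ is determined by the constants $\lambda_i(s)$. So the $\hat s$ span a $Q$-subspace $V$ of dimension $\dim_k\mathfrak t$. Thus $\dim\mathfrak t\le n$, which settles type $W$.

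In types $S$ and $H$, lift $\theta$ to a form over $P$, and let $\hat\theta$ be the weight zero component of the lift. Since $d\theta$ is invariant, $d\hat\theta$ maps to $d\theta$. By Lemma 4, $d\hat\theta$ vanishes on $V$.

In type $S$, the form $d\hat\theta$ is a nonzero $n$-form. So $\dim V\le n-1=m$.

In type $H$, the determinant of the 2-form $d\hat\theta$ maps to a unit of $B$, so $d\hat\theta$ is nondegenerate over $Q$. The isotropic subspace $V$ has dimension at most $n/2=m$. ∎

**Proof of Theorem A.** By Lemma 3, $\mathfrak g$ contains $W(m)$, and hence a torus of dimension $m$. By Lemma 5, $\mu(\mathfrak g)=m$. By Corollary 2, $T$ is irreducible. So $\mathcal T_{\mathfrak g}$ is irreducible, and the stabilizer of its only component is all of $\mathrm{GL}_m(\mathbb F_p)$. ∎

The proof applies without change to every restricted subalgebra between $\tilde{\mathfrak g}^{(2)}$ and $\tilde{\mathfrak g}$.

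## 5. The restriction theorem

Now let $\mathfrak g$ be of type $W$, $S$ or $H$, and put $\omega=d\theta$ in the last two cases. We keep the notation $N,\tau,b,U,R$ of §2.

### 5.1. Transversal tori

For $D\in\mathrm{Der}\,B$, let $D(0)\in k^n$ be the vector of constant terms of its coefficients. The derivations with $D(0)=0$ are those that preserve the maximal ideal, so they form a restricted subalgebra.

Call an $m$-dimensional torus, or a toral basis of it, *transversal* if $D\mapsto D(0)$ is injective on the torus. This is an open condition on $T$. It holds for the image of $(d_1,\dots,d_m)$, since $d_i(x_j)$ has constant term $\delta_{ij}$.

**Lemma 6.** *Let $\mathfrak t\subseteq\mathfrak g$ be a transversal torus with toral basis $t$.*

*(a) Every $\lambda\in\mathbb F_p^m$ is the weight, with respect to $t$, of an invertible weight vector of $B$. Hence every weight space of $B$ has dimension $p^{n-m}$.*

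*(b) If $\xi\in\mathfrak g$ commutes with $\mathfrak t$, then $\xi(0)\in\mathfrak t(0)$.*

*Proof.* (a) The weights of invertible weight vectors form a subgroup of $\mathbb F_p^m$. If it were proper, some nonzero $s\in\mathfrak t$ would annihilate all invertible weight vectors. Then $s(z)$ would lie in the maximal ideal for every weight vector $z$. This gives $s(0)=0$, a contradiction. It follows that multiplication by invertible weight vectors permutes the $p^m$ weight spaces transitively.

(b) In type $W$ we have $\mathfrak t(0)=k^n$. In the other types, Cartan's formulas give $\iota_{[D,E]}\omega=d\,\iota_D\iota_E\omega$ for $D,E\in\tilde{\mathfrak g}$. So $\iota_\xi\omega$ is exact. It is also $\mathfrak t$-invariant, so it vanishes on $\mathfrak t$ by Lemma 4. We evaluate at $0$.

In type $S$, we find that $\xi(0),t_1(0),\dots,t_m(0)$ are linearly dependent, as required. In type $H$, we find that $\xi(0)\in\mathfrak t(0)^\perp$. Lemma 4 applied to $\omega$ shows that the $m$-dimensional space $\mathfrak t(0)$ is isotropic, so $\mathfrak t(0)^\perp=\mathfrak t(0)$. ∎

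### 5.2. Extending the Dickson invariants

Dickson's theorem [Di] states that

$$\Phi(X;a):=\prod_{\lambda\in\mathbb F_p^m}(X-\lambda a)=X^{p^m}+\sum_{j=0}^{m-1}c_j(a)X^{p^j},$$

where $c_0,\dots,c_{m-1}$ are algebraically independent generators of $k[a_1,\dots,a_m]^\Gamma$.

The next proof combines Cramer's rule with normality, as [BFS] do in type $S$. Lemma 6 makes this work in all three types.

**Proposition 7.** *There are $f_0,\dots,f_{m-1}\in k[\mathfrak g]$ with $f_j(ta)=c_j(a)$ for all $t\in T$ and $a\in k^m$.*

*Proof.* Let $U'\subseteq U$ be the open set on which $\tau(\xi)$ is transversal. It contains $ta$ for transversal $t$ and $a\in R$, so it is nonempty.

Let $\xi\in U'$. By Lemma 6(b), $\xi=s+e$ with $s\in\tau(\xi)$ and $e(0)=0$. Since $s$ and $e$ commute,

$$\xi^{p^j}=s^{p^j}+e^{p^j}\quad\text{and}\quad e^{p^j}(0)=0\qquad(j\ge0).$$

In particular $e^{p^N}\in\tau(\xi)$, so $e^{p^N}=0$ by transversality. Hence $b(s)=b(\xi)$, and so $s,s^p,\dots,s^{p^{m-1}}$ are linearly independent. By transversality, the vectors $\xi^{p^j}(0)=s^{p^j}(0)$ with $j<m$ are also independent.

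Write $s=ta$ in a toral basis $t$ of $\tau(\xi)$. Each $a_i$ is a root of $\Phi(X;a)$, so $s^{p^m}+\sum_jc_j(a)s^{p^j}=0$. Therefore

$$\xi^{p^m}(0)+\sum_{j<m}c_j(a)\,\xi^{p^j}(0)=0 .$$

By Cramer's rule, $f_j(\xi):=c_j(a)$ is a well-defined regular function on $U'$.

Since $e$ is nilpotent and commutes with $s$, Lemma 6(a) gives

$$\det(X-\xi|_B)=\det(X-s|_B)=\Phi(X;a)^{p^{n-m}}.$$

So $f_j^{p^{n-m}}$ is a coefficient of the characteristic polynomial of $\xi$, and lies in $k[\mathfrak g]$. As $k[\mathfrak g]$ is integrally closed, $f_j\in k[\mathfrak g]$.

The identity $f_j(ta)=c_j(a)$ holds by construction for transversal $t$ and $a\in R$. By Theorem A, these pairs are dense in $T\times k^m$. ∎

### 5.3. Proof of the isomorphism in Theorem B

Every semisimple element has the form $\xi^{p^N}$. The set $U$ is dense in $\mathfrak g$, and for $\xi\in U$ the element $\xi^{p^N}$ lies in an $m$-dimensional torus. So the elements $ta$, with $t\in T$ and $a\in k^m$, are dense in $\overline{\mathfrak g_{ss}}$. For $g\in G$ we have $f_j(g(ta))=f_j((gt)a)=c_j(a)=f_j(ta)$. Hence each $f_j$ restricts to a $G$-invariant function on $\overline{\mathfrak g_{ss}}$.

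The map sending $t\in T$ to its span is a $G$-equivariant morphism with finite fibres, and $T$ is irreducible. Comparing dimensions, we see that $t$ spans a generic torus if and only if the orbit $Gt$ is dense in $T$. In that case $Gt$ is also open.

Let $t$ be a toral basis of a generic torus $\mathfrak t$. The elements $g(ta)$ are then dense in $\overline{\mathfrak g_{ss}}$, so restriction of invariants to $\mathfrak t$ is injective.

For $\gamma\in\Gamma$, the dense open orbits $Gt$ and $Gt\gamma$ meet, so $t\gamma=gt$ for some $g\in G$. Every invariant $f$ therefore satisfies $f(t\gamma a)=f(ta)$. So the image of restriction lies in $k[\mathfrak t]^\Gamma$. By Proposition 7, the image contains the generators $c_j$. ∎

### 5.4. Existence of generic tori

We show that transversal tori are conjugate, and hence generic. This is a special case of Demushkin's conjugacy theorems [D1, D2], and we include a proof for completeness.

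Let $t\in T$ be transversal, with span $\mathfrak t$. By Lemma 6(a), there are $w_1,\dots,w_m\in B$ with $w_j(0)=1$ and $t_i(w_j)=\delta_{ij}w_j$. The forms $\alpha_j=dw_j/w_j$ are closed and invariant, and $\alpha_j(t_i)=\delta_{ij}$. In type $W$, the $w_j-1$ are coordinates in which $t_i=w_i\,\partial/\partial w_i$.

In types $S$ and $H$, write $\omega=d\beta$ with $\beta$ invariant. Define invariant functions by $h=\beta(t_1,\dots,t_m)$ in type $S$ and by $h_i=\beta(t_i)$ in type $H$. We may assume that they vanish at $0$, after subtracting from $\beta$ a constant multiple of $\alpha_1\wedge\dots\wedge\alpha_m$ or a constant combination of the $\alpha_i$, respectively.

We have $dh=\pm\iota_{t_m}\cdots\iota_{t_1}\omega$ and $dh_i=-\iota_{t_i}\omega$. At $0$, these covectors form a basis of the annihilator of $\mathfrak t(0)$. So the $w_j-1$ together with the $h$'s are coordinates on $B$, and again $t_i=w_i\,\partial/\partial w_i$. Invariant forms are then combinations of wedge products of the $\alpha_j$ and the $dh$'s, with coefficients in the subalgebra $k[h]$ generated by the $h$'s.

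In type $S$, the form $\beta-h\,\alpha_1\wedge\dots\wedge\alpha_m$ is a sum of closed terms $f(h)\,dh\wedge\alpha_{j_1}\wedge\dots\wedge\alpha_{j_{m-1}}$. So

$$\omega=dh\wedge\alpha_1\wedge\dots\wedge\alpha_m .$$

In type $H$, we have $\beta=\sum h_i\alpha_i+\sum r_i\,dh_i$ with $r_i\in k[h]$. Let $I$ be the maximal ideal of $k[h]$. After dropping the closed form $\sum r_i(0)\,dh_i$, all $r_i$ lie in $I^\nu$ for some $\nu\ge1$. Replace $w_i$ by $w_i(1-r_i)$ and $\beta$ by $\beta-d(\sum r_ih_i)$. In terms of the new $\alpha_i$, the new form is

$$\beta=\sum_ih_i\alpha_i+\sum_i\frac{h_ir_i}{1-r_i}\,dr_i ,$$

and the second sum has coefficients in $I^{2\nu}$. Since $I$ is nilpotent, finitely many such steps give

$$\omega=\sum_i dh_i\wedge\alpha_i .$$

In each type, these normal forms do not depend on $t$. So any two transversal elements of $T$ are conjugate by an automorphism of $B$, which preserves $\omega$ in types $S$ and $H$. Such an automorphism induces a restricted automorphism of $\mathfrak g$. Hence the orbit $\mathrm{Aut}_p(\mathfrak g)\,t$ is dense in the irreducible variety $T$. Since $G$ has finite index in $\mathrm{Aut}_p(\mathfrak g)$, the orbit $Gt$ is dense as well. So $\mathfrak t$ is generic, which completes the proof of Theorem B. ∎
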